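\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathfrak{P}}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{On orders of arbitrary degree with unusual sets of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An order $\OO$ in a number field $K$ of degree $n$ is called unusual if its set of distances satisfies $\min\Delta(\OO)>1$. Such orders have been classified for $n=2$, where they force $K$ to have class number two. We characterize them in every degree, provided that the completions of $\OO$ avoid a finite list of rings which depends only on $n$ and involves only primes $p\leq 16n^2$. Without any proviso, we show that the unusual orders of a given field arise from finitely many of them. We construct an unusual order with trivial Picard group in a field of degree nine and class number one. Finally, using the recent proof of the extended Riemann hypothesis, we determine the quadratic fields with infinitely many unusual orders and count these orders asymptotically. In particular, there are infinitely many unusual orders.
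\end{abstract}

\maketitle

\section{Introduction and terminology}\label{1}

Let $D$ be a Noetherian domain. Every nonzero nonunit $a\in D$ is a product of {\it atoms} (irreducible elements), and the numbers of factors in these products form a finite set $\mathsf{L}(a)$. The {\it set of distances} $\Delta(D)$ consists of the differences between neighboring elements of the sets $\mathsf{L}(a)$. If it is empty, then $D$ is called {\it half-factorial} and we put $\min\Delta(D)=0$. Otherwise $\min\Delta(D)=\gcd\Delta(D)$. Thus $\min\Delta(D)>1$ means that the length of a factorization is not always determined by the element, although it is determined modulo some integer greater than one.

\smallskip
For Dedekind domains the minimal distance can be arbitrary \cite{GS}. For an order $\OO$ in a number field $K$, it is at most one if $\OO$ is seminormal \cite{GZ} or locally half-factorial \cite{Ph}. The half-factorial orders were characterized by Rago \cite{Ra}, building on local results of Kainrath \cite{Ka}. We call $\OO$ {\it unusual} if $\min\Delta(\OO)>1$. Brantner, Geroldinger and Reinhart \cite{BGR} found the first unusual orders and characterized them in quadratic fields. Reinhart \cite{Re} proved that a quadratic field with an unusual order has class number two, and he classified the possible conductors. He deduced the existence of infinitely many unusual orders from either of two unproved hypotheses, one on Mersenne primes and one on class numbers \cite[Proposition 5.7]{Re}.

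\smallskip
These papers rest on explicit lists of the ideals of a quadratic order, and no such lists are available in higher degree. Three questions remain. What do unusual orders look like in general? Is class number two always necessary? Are there infinitely many unusual orders?

\smallskip
We proceed as follows. In Section~\ref{2} we express $\min\Delta(\OO)$ through characters of local fields, and we show that only finitely many orders of a given $p$-adic field carry such a character (Theorem~\ref{finite}). In Section~\ref{3} we determine these characters for $p>16n^2$, where $n=[K:\Q]$ (Theorem~\ref{local}). This yields a characterization of unusual orders in every degree, up to finitely many exceptional completions (Theorem~\ref{main}), and a finiteness theorem without exceptions (Theorem~\ref{cores}). We do not know whether the exceptions are necessary. In particular, we do not prove that $\min\Delta(\OO)\leq 2$ for all orders. In Section~\ref{5} we answer the second question in the negative (Theorem~\ref{example}), and in Section~\ref{6} we answer the third one in the affirmative (Theorems~\ref{artin} and~\ref{quadratic}). Only Section~\ref{6} uses the extended Riemann hypothesis, for which we rely on the preprint \cite{Li}.

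\bigskip
We now fix our notation. For integers $a,b$, let $[a,b]$ be the set of integers from $a$ to $b$. If $U$ and $Y$ are submodules of a ring, then $UY$ and $U^j$ denote the modules {\it generated} by the respective products, whereas $U\cdot Y$ is the {\it set} of products.

\smallskip
A {\it local order} over the prime $p$ is a reduced local $\Z_p$-algebra $R$ that is free of finite rank over $\Z_p$. We write $\m$ for its maximal ideal and $F=R\otimes\Q_p$. The atoms of $R$ are the elements of $(\m\cap F^\times)\setminus\m\cdot\m$. Together with $R^\times$ they generate $F^\times$. If $F$ is a field, then $V$ denotes its valuation ring and $v:F^\times\to\Z$ its normalized valuation.

\smallskip
Let $N\geq 4$. A {\it weighting} of $R$ modulo $N$ is a homomorphism $\psi:F^\times\to\Z/N\Z$ that vanishes on $R^\times$ and sends every atom $a$ to $1$ or $2$. The corresponding integer $|a|\in\{1,2\}$ is the {\it weight} of $a$. Suppose that $F$ is a field. We call $\psi$ {\it unramified} if $\psi(V^\times)=0$, and {\it exact} if $|a|/v(a)$ is the same for all atoms $a$. The valuations of the atoms have greatest common divisor one. So in the exact case either $|a|=v(a)$ for all $a$, or $|a|=2v(a)=2$ for all $a$. In particular, exact weightings are unramified, and their weights define a weighting modulo every $N\geq 4$.

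\smallskip
For a maximal ideal $\p$ of an order $\OO$, the completion $R_\p$ is a local order, with associated objects $F_\p$ and $V_\p$. The monoid of invertible ideals of $\OO$ is the direct sum of the monoids $(R_\p\cap F_\p^\times)/R_\p^\times\cong(\OO_\p\setminus\{0\})/\OO_\p^\times$ (see \cite[Chapter I, \S 12]{Ne}). Hence each $z\in F_\p^\times$ has a class $[z]\in\Pic(\OO)$. Every class contains infinitely many invertible prime ideals \cite[Corollary 2.11.16]{GH}. We repeatedly use that a vector space over $\F_q$ is not a union of fewer than $q$ proper subspaces.

\section{Necessary conditions and a finiteness result}\label{2}

In this section, an element of the maximal ideal $\m$ of a local ring that is finite over $\Z_p$ is called {\it irreducible} if it lies outside $\m\cdot\m$. It may be a zero divisor. The irreducible elements form an open set, since $\m\cdot\m$ is compact. Every nonzero element of $\m$ is a product of irreducible elements, since $\bigcap_j\m^j=0$.

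\begin{lemma}\label{field}
If a local order $R$ has a weighting $\psi$, then $F$ is a field.
\end{lemma}

\begin{proof}
Assume that $F=F_1\times F'$, where $F_1$ is a field and $F'\neq 0$. For large $j$ we have $(0,p^j)\in\m$, and this element has an irreducible factor $(0,a)$ with $a\in F'^\times$. Hence $(u,a)$ is an atom for all sufficiently small $u\in F_1^\times$. Such $u$ occur in every class modulo $N$th powers. So a coset of $\psi(F_1^\times\times\{1\})$ lies in $\{1,2\}$, and this subgroup is trivial because $N\geq 4$. The same holds for every factor of $F$. Thus $\psi=0$, a contradiction.
\end{proof}

\begin{proposition}\label{criterion}
Let $\OO$ be an order and let $\delta\geq 2$. Then $\delta$ divides every element of $\Delta(\OO)$ if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $|\Pic(\OO)|\leq 2$.
\item[(b)] Each $R_\p$ has a weighting $\psi_\p$ modulo $2\delta$ for which an atom $a$ has weight $2$ precisely when $[a]$ is trivial.
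\end{enumerate}
In this case, $[z]$ is trivial precisely when $\psi_\p(z)$ is even, and $\OO$ is half-factorial if and only if all $\psi_\p$ are exact.
\end{proposition}

\begin{proof}
Let $\delta$ divide every distance. If $|\Pic(\OO)|\geq 3$, then there are three nontrivial classes with trivial product. Choose invertible primes $P_1,P_2,P_3$ in these classes and $Q_1,Q_2,Q_3$ in the inverse classes. The equation $(P_1P_2P_3)(Q_1Q_2Q_3)=\prod_i(P_iQ_i)$ gives the distance $1$. This proves (a).

Length modulo $\delta$ defines a homomorphism $\chi$ on the group of principal fractional ideals. Put $\psi=2\chi$, with values in $\Z/2\delta\Z$. If $\Pic(\OO)$ is nontrivial, choose a nonprincipal invertible prime $Q$. Since $\chi(Q^2)=1$, we can extend $\psi$ to all invertible fractional ideals by $\psi(Q)=1$. Let $A$ be the ideal that corresponds to an atom of some $R_\p$. If $A$ is principal, then it is generated by an atom of $\OO$, so $\psi(A)=2$. If not, then $AQ$ is generated by an atom of $\OO$, so $\psi(A)=1$. This proves (b).

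\smallskip
Conversely, let (a) and (b) hold and put $\psi=\sum_\p\psi_\p$. Let $u$ be an atom of $\OO$ and factor $u\OO$ into local atoms. No nonempty proper subproduct is principal. So there is either one principal factor or there are two nonprincipal factors, and $\psi(u\OO)=2$. Hence any two lengths of an element are congruent modulo $\delta$.

\smallskip
The statement on $[z]$ holds for atoms and units, and thus for all $z$. If all $\psi_\p$ are exact, then (b) holds for every $\delta$, so $\Delta(\OO)=\emptyset$. If $\OO$ is half-factorial, then the above construction gives homomorphisms $F_\p^\times\to\Z$ that extend the weights. They vanish on $V_\p^\times$ because $V_\p^\times/R_\p^\times$ is finite. So all $\psi_\p$ are exact.
\end{proof}

\begin{theorem}\label{finite}
A finite extension $F$ of $\Q_p$ is the quotient field of only finitely many local orders that have a weighting modulo an even number.
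\end{theorem}

\begin{proof}
Assume that $R_1,R_2,\ldots$ are distinct such orders, with weightings $\psi_j$ modulo $N_j$. Replacing $N_j$ by a divisor, we can assume that $N_j/2$ is prime. Then every element of $1+p^4V$ is an $N_j$th power, so $\psi_j(1+p^4V)=0$.

Choose a $\Z_p$-basis of each $R_j$ that begins with $1$. After passing to a subsequence, the basis vectors converge in $V$ and the structure constants converge in $\Z_p$. The limits define a commutative ring $S$, free over $\Z_p$, and a ring homomorphism $\pi:S\to V$. The ring $S$ is local, since $S/pS\cong R_j/pR_j$ for large $j$. As $(V:R_j)\to\infty$, the determinant of $\pi$ is zero. Hence $\ker\pi$ is a nonzero prime ideal, and it contains an irreducible element $a$. Choose $c\geq 1$ such that all elements of $a+p^cS$ are irreducible.

Let $a_j\in R_j$ have the same coordinates as $a$. Then $a_j\to 0$ in $V$. For large $j$, the multiplications of $R_j$ and $S$ agree modulo $p^c$, and $a_j\in p^{3c+4}V$. So $a_j+p^{ic}$ is an atom of $R_j$ for each $i\in[1,3]$, and
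\[
i\,\psi_j(p^c)=\psi_j(a_j+p^{ic})\in\{1,2\}\quad\text{for each }i\in[1,3].
\]
This is impossible modulo $N_j\geq 4$.
\end{proof}

\section{Refined results for large primes}\label{3}

A weighting forces all elements of a certain valuation to be products of two nonunits. We show that this is only possible if the order contains more than half of a certain quotient of $V$, and that there is rarely enough room for this. We begin with two lemmas on finite rings.

\begin{lemma}\label{count}
Let $\Lambda$ be a finite local ring, let $A$ be a subring whose residue field has $q\geq 7$ elements, and let $U\subseteq\Lambda$ be an $A$-submodule with $1\in U$ and $U^2\cap\Lambda^\times\subseteq U\cdot U$. Let $w$ and $\lambda$ be the lengths of $U$ and $U^2$ over $A$. Then $w=\lambda=1$ or $\lambda\leq 2w-2$.
\end{lemma}

\begin{proof}
If $w=1$, then $U=A=U^2$. Let $w\geq 2$. A subgroup of order $q-1$ of $A^\times$ acts freely on $\Lambda^\times$. The nonunits in $U^2$ form a proper submodule, so $U^2\cap\Lambda^\times$ has at least $q^{\lambda-1}$ orbits. The number $r$ of orbits in $U\cap\Lambda^\times$ is at most $\frac76q^{w-1}$. Counting unordered pairs of orbits gives
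\[
q^{\lambda-1}\leq\tfrac12r(r+1)\leq\tfrac12\cdot\tfrac76\left(\tfrac76+\tfrac17\right)q^{2w-2}<q^{2w-2}.\qedhere
\]
\end{proof}

For fields $\Lambda$, the next lemma is due to Kainrath \cite[Theorem 2.6]{Ka}. Our proof combines duality with the linear form of the Dyson transform, as used by Hou, Leung and Xiang \cite{HLX}.

\begin{lemma}\label{ring}
Let $k$ be a field with $q\geq 7$ elements, let $\Lambda$ be a local $k$-algebra with $\dim\Lambda<q$, and let $U$ be a subspace that contains $1$ and generates $\Lambda$ as an algebra. If $U^2\cap\Lambda^\times\subseteq U\cdot U$, then $U^2=\Lambda$.
\end{lemma}

\begin{proof}
Take a counterexample $(k,\Lambda,U)$ with $\dim_k\Lambda$ minimal. Then $\dim U\geq 2$. The hypotheses pass to quotients of $\Lambda$, so $U^2+I=\Lambda$ for every ideal $I\neq 0$. Hence a nonzero linear form that vanishes on $U^2$ vanishes on no nonzero ideal. Fix such a form $\mu$. The bilinear form $\mu(xy)$ is nondegenerate, and we put $Y=(U^2)^\perp$. Every nonzero $y\in Y$ is a unit, because the form $x\mapsto\mu(xy)$ vanishes on $U^2$ and on the annihilator of $y$. Since $UY\subseteq U^\perp$, Lemma~\ref{count} gives
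\begin{equation}\label{small}
\dim UY\leq\dim U^2+\dim Y-\dim U\leq\dim U+\dim Y-2.
\end{equation}

Fix a nonzero $y\in Y$. Consider the pairs of subspaces $(U',Y')$ with
\[
U\subseteq U',\quad 1\in Y',\quad U'Y'\subseteq y^{-1}UY,\quad\dim U'+\dim Y'=\dim U+\dim Y.
\]
One such pair is $(U,y^{-1}Y)$. Choose one with $\dim Y'$ minimal. For each unit $a\in U'$, the pair $(U'+aY',Y'\cap a^{-1}U')$ has the same properties, and hence $aY'\subseteq U'$. As $\Lambda$ is local and $1\in U'$, the space $U'$ is spanned by units. So $HU'=U'$ for the algebra $H=k[Y']$. From $U'\subseteq y^{-1}UY$ and \eqref{small} we get $\dim Y'\geq 2$, so $H\neq k$. Moreover, $yHU\subseteq UY\subseteq U^\perp$, that is, $yH\subseteq Y$. All nonzero elements of $H$ are therefore units, and $H$ is a field.

\smallskip
Thus $Y$ is the union of the subspaces $\{y\in Y:yH\subseteq Y\}$, where $H$ runs over the subfields of $\Lambda$ that properly contain $k$. By Hensel's lemma, $\Lambda$ has at most one subfield of each cardinality, so there are fewer than $q$ such fields. Hence $HY=Y$ for one of them, and then $(HU)^2=HU^2=U^2$. Now $(H,\Lambda,HU)$ is a counterexample of smaller dimension, a contradiction.
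\end{proof}

We also need the following case of Weil's bound (see \cite{Kz}). If $k$ has $q$ elements, $\kappa$ has degree $r\geq 2$ over $k$, and $\chi$ is a nontrivial character of $k(\kappa)^\times$, then $|\sum_{c\in k}\chi(\kappa+c)|\leq(r-1)\sqrt q$.

\begin{lemma}\label{weil}
Let $k'/k$ be an extension of finite fields of degree $f$ with $q=|k|>16f^2$, let $\theta:k'^\times\to\Z/N\Z$ be a homomorphism, and let $\kappa\in k'\setminus k$. If $\theta$ takes at most four values on $\kappa+k$, then these values form the group $G=\theta(k(\kappa)^\times)$. If $|G|=2$, then each value is taken at least $3q/8$ times.
\end{lemma}

\begin{proof}
Let $P(g)$ be the proportion of $c\in k$ with $\theta(\kappa+c)=g$. By Weil's bound, $|\sum_gP(g)\chi(g)|<\frac14$ for each nontrivial character $\chi$ of $G$. This gives the last assertion. If $P$ is supported on $s\leq 4$ points and $|G|>s$, then the Cauchy--Schwarz inequality and Parseval's identity yield the contradiction
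\[
\frac1s\leq\sum_{g\in G}P(g)^2<\frac1{16}+\frac{15}{16|G|}\leq\frac{s+16}{16(s+1)}\leq\frac1s.\qedhere
\]
\end{proof}

\begin{theorem}\label{local}
Let $R$ be a local order of rank at most $n$ over a prime $p>16n^2$, and let $\psi$ be a weighting of $R$ modulo an even number $N$.
\begin{enumerate}
\item $\psi$ is unramified.
\item If $\psi$ is not exact, then $N=4$ and $R$ has no element of valuation $1$. In particular, $F/\Q_p$ is ramified.
\item If $\psi$ is not exact and all atoms have weight $2$, then $[F:\Q_p]\geq 6$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{field}, $F$ is a field. We can assume that $R\neq V$. Let $k\subseteq k'$ be the residue fields of $R$ and $V$, and put $q=|k|$, $f=[k':k]$ and $e=\min v(\m)$. Then $ef\leq n$. Let $R_i=\{z\in R:v(z)\geq i\}$ and $S_i=R_i\setminus R_{i+1}$, and let $r_i\leq f$ be the length of $R_i/R_{i+1}$. We call $S_i$ {\it flat} if $\psi$ is constant on it.

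Let $b$ be the minimum of the integers $2v(a)/|a|$ over all atoms $a$. Then $e\leq b\leq 2e$. There is some $y\in S_b$ with $\psi(y)=2$, namely an atom or the square of an atom. If $z\in S_i$ with $i\geq 1$, then the total weight $\omega$ of any factorization of $z$ satisfies
\begin{equation}\label{weight}
1\leq\omega\leq 2i/b\quad\text{and}\quad\psi(z)\equiv\omega\mod N.
\end{equation}
If $i=2b$ and $\psi(z)=4$, then $\omega=4$. The factors can then be arranged in two groups of weight $2$, each of valuation at least $b$. Hence
\begin{equation}\label{split}
\{z\in S_{2b}:\psi(z)=4\}\subseteq S_b\cdot S_b.
\end{equation}

If $M\subseteq V$ is an $R$-module containing $1$, then $R[M]$ is a local ring with unit group $R[M]\cap V^\times$, and $\dim_kR[M]/\m R[M]\leq n$. By Nakayama's lemma, $R[M]=M^n$. These remarks and the following claim do not use that $N$ is even.

\medskip
CLAIM: Let $S_{2b}$ be flat. Then
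\begin{equation}\label{half}
2\sum_{i=b}^{2b-1}r_i\geq bf+2,
\end{equation}
and if $e=1$, then $\psi$ is exact.

\medskip
Put $W=y^{-1}R_b$ and $B=R[W]$. The module $y^{-2}R_{2b}$ contains $W^2$ and is generated by its elements of valuation $0$. These lie in $W\cdot W$ by \eqref{split}, so $y^{-2}R_{2b}=W^2$. Lemma~\ref{ring}, applied to the image of $W$ in $B/\m B$, and Nakayama's lemma give $W^2=B$. Thus $R_{2b}=y^2B$ and $yB\subseteq W$. Now apply Lemma~\ref{count} to $W/yB\cong R_b/R_{2b}$ inside $B/yB$. The latter ring has the same length as $V/yV$, namely $bf$. If $bf=1$, then $V=R+yV$ and $R=V$, which we excluded. So \eqref{half} holds.

Let $t\in R$ have valuation $1$. Then the sequence $(r_i)$ is nondecreasing, and $r_{2b}>f/2$ by \eqref{half}. As $r_{2b}$ is the degree over $k$ of the residue field of $B$, this field is $k'$. Since $t\in B$, it follows that $B=V$ and $R_{2b}=t^{2b}V$. By flatness, $\psi(V^\times)=0$. Elements of $R_{2b+1}$ are divisible by $t$ in $R$, so by \eqref{split} all atoms have valuation less than $2b$. If $b=1$, then $\psi$ is exact. If $b=2$, then $|t|=1$ and $\psi\equiv v$ modulo $N$. So no atom has valuation $3$, and $\psi$ is again exact. This proves the claim.

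\medskip
CASE 1: $p\mid N$. We show that $\psi$ is exact. This depends only on the weights, so we can reduce $\psi$ modulo $p$. Let $1\leq i\leq 2b^2$, $z\in S_i$ and $M=z^{-1}R_i$. Then $z^nR[M]^\times\subseteq S_{ni}$. By \eqref{weight}, $\psi$ takes at most $4nb\leq 8n^2<p$ values on $R[M]^\times$, and hence it vanishes there. So $S_i$ is flat, and the claim applies.

Let $z\in S_i$ with $i\in[b,2b-1]$ have a factorization of total weight $\omega$. As $z^b$ and $y^i$ lie in $S_{bi}$, we have $b\omega\equiv 2i\mod p$. Both sides lie in $[1,4b]$, so they are equal. Thus $i=b$, or $i=3b/2$ and $\omega=3$. If only the first possibility occurs, then \eqref{half} gives $b=1$. Otherwise \eqref{half} gives $b=2$, and some element of valuation $3$ is not an atom. In both cases $e=1$, so $\psi$ is exact.

\medskip
CASE 2: $p\nmid N$. Fix a prime element $t$ of $V$, and let $\bar z\in k'$ be the residue of $zt^{-v(z)}$. All elements of $1+tV$ are $N$th powers. Therefore
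\[
\psi(z)=\theta(\bar z)+c\,v(z)
\]
for some $c\in\Z/N\Z$ and some homomorphism $\theta$ on $k'^\times$ with $\theta(k^\times)=0$. The set $U_i=\{\bar z:z\in S_i\}\cup\{0\}$ is a $k$-subspace of dimension $r_i$, and we view $\psi|_{S_i}$ as a function on $U_i\setminus\{0\}$.

Let $i\in[1,2b]$, let $u,u'\in U_i$ be linearly independent, and put $\kappa=u'/u$. By \eqref{weight} and Lemma~\ref{weil},
\begin{equation}\label{line}
\psi(u'+ku)=\psi(u)+\theta(k(\kappa)^\times).
\end{equation}
If $S_i$ is flat and $0\neq u\in U_i$, then $u^{-1}U_i$ is thus covered by intermediate fields of $k'/k$ on which $\theta$ vanishes. There are fewer than $q$ of them. So $U_i\subseteq uE_i$ for a single intermediate field $E_i$ with $\theta(E_i^\times)=0$. We show that $S_i$ is flat for every $i\in[1,2b]$.

\smallskip
If $i<3b/2$, then $\psi(S_i)\subseteq\{1,2\}$. This set contains no coset of a nontrivial subgroup, so $S_i$ is flat by \eqref{line}.

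\smallskip
Let $i=2b$ and $u=\bar y^2$. By \eqref{line}, every line $u'+ku$ as above has a point at which $\psi=4$. By \eqref{split}, this point lies in $U_b\cdot U_b\subseteq uE_b$. So $U_{2b}\subseteq uE_b$, and $S_{2b}$ is flat.

\smallskip
Let $3b/2\leq i<2b$ and assume that $\psi(u)\neq\psi(u')$ for some nonzero $u,u'\in U_i$. The coset in \eqref{line} lies in $\{1,2,3\}$, so it equals $\{1,3\}$. By Lemma~\ref{weil}, $\psi=3$ at more than $2b$ points of $u'+ku$. An element of $S_i$ with $\psi=3$ is the product of an atom of weight $1$ and an element of total weight $2$. The valuation $j$ of this atom satisfies $b/2\leq j\leq i-b<b$, so both $j$ and $i-j$ are less than $3b/2$. Hence, for some $j$ and some $\gamma\in k'^\times$, three points of the line lie in $\gamma E\cdot E'$, where $E=E_j$ and $E'=E_{i-j}$.

Write these points as $\gamma\alpha_s\beta_s$ with $\alpha_s\in E$, $\beta_s\in E'$ and $s\in[1,3]$. The compositum $EE'$ is $E\otimes_{E\cap E'}E'$, and $\alpha_3\otimes\beta_3$ is a linear combination of $\alpha_1\otimes\beta_1$ and $\alpha_2\otimes\beta_2$ with nonzero coefficients. Such a combination is a tensor of rank two unless $\alpha_1/\alpha_2$ or $\beta_1/\beta_2$ lies in $E\cap E'$. So the quotient of the first two points lies in $E$ or in $E'$. This quotient generates $k(\kappa)$ over $k$. Hence $\theta(k(\kappa)^\times)=0$, a contradiction.

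\smallskip
The claim now applies, and \eqref{half} gives some $i\in[b,2b-1]$ with $r_i>f/2$. Then $E_i=k'$ and $\theta=0$. This proves (1).

\smallskip
Finally, let $\psi$ not be exact. Then $b\geq e\geq 2$ by the claim. Put $J=\{j\in[0,b-1]:S_{b+j}\neq\emptyset\}$. By \eqref{half}, $2f|J|\geq bf+2$, so $|J|>b/2$. We have $cb=2$ in $\Z/N\Z$. By \eqref{weight}, each $j\in J$ satisfies one of
\begin{equation}\label{three}
cj=0,\qquad cj=-1,\qquad cj=1\text{ and }j\geq b/2.
\end{equation}

Suppose that $c$ is even, which happens precisely when all atoms have weight $2$. Then $b=e$ and $c$ has order $N/2$, so $|J|\leq\lceil 2b/N\rceil$. As $\lceil b/3\rceil\leq b/2$, it follows that $N=4$ and that $b\geq 3$ is odd. Now $(b+1)f\geq bf+2$ gives $f\geq 2$, and $[F:\Q_p]\geq ef\geq 6$. This proves (3), as well as (2) for even $c$.

Suppose that $c$ is odd and $N\geq 6$. Then $c$ is invertible modulo $N$ and $b=2\beta$ is even. If $\beta=1$, then $1\in J$, so $c=\pm1$, and $cb=2$ gives $c=1$. Then the elements of $S_3$ are not atoms, contrary to $e\geq 2$. Let $\beta\geq 2$. Counting the three possibilities in \eqref{three}, we find
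\[
\beta+1\leq|J|\leq\lceil\beta/3\rceil+\lceil\beta/3\rceil+\lceil\beta/6\rceil.
\]
This forces $\beta\in\{2,4,7\}$, with each of the three bounds attained. Note that the solutions of $cj=\pm1$ are odd. If $\beta=2$, we get $c=-1$ and $3c=1$, so $N\mid 4$. If $\beta=4$ or $\beta=7$, then the solutions of $cj=-1$ must be $1,7$ or $1,7,13$, respectively. Then $N=6$, $c=-1$ and $cb=-2\neq 2$. These contradictions complete the proof of (2).
\end{proof}

\section{A characterization in arbitrary degree}\label{4}

If exactly one prime ideal $\PP$ of $\OO_K$ lies over the maximal ideal $\p$ of $\OO$, then we denote by $A_\p$ the set of $\PP$-adic valuations of the atoms of $\OO_\p$. Clearly $A_\p=\{1\}$ unless $\p$ contains the conductor. For a half-factorial order one has $A_\p\subseteq\{1,2\}$, with $A_\p=\{1\}$ for principal $\PP$ \cite[Theorem 1.1]{Ra}. For unusual orders these conditions turn into congruences.

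\begin{theorem}\label{main}
For each $n$ there is a finite set $\mathcal{E}_n$ of nonmaximal local orders, all over primes $p\leq 16n^2$, with the following property. Let $\OO$ be an order in a number field $K$ of degree $n$ such that no $R_\p$ is isomorphic to a member of $\mathcal{E}_n$. Then $\min\Delta(\OO)\leq 2$, with equality if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $|\Pic(\OO)|=|\Pic(\OO_K)|\leq 2$, and exactly one prime ideal $\PP$ of $\OO_K$ lies over each maximal ideal $\p$ of $\OO$.
\item[(b)] If $\PP$ is principal, then $A_\p$ consists of odd numbers. If $\PP$ is not principal, then $A_\p\subseteq\{1,2\}+4\Z$ or $A_\p\subseteq\{2,3\}+4\Z$.
\item[(c)] $\max A_\p\geq 3$ for some $\p$.
\end{enumerate}
Moreover, every order that satisfies {\rm (a)--(c)} is unusual and has only even distances, whatever its completions are.
\end{theorem}

\begin{proof}
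Let $\OO$ be any order that satisfies (a)--(c). By (a), the class of $z\in F_\p^\times$ is trivial if and only if $\PP^{v(z)}$ is principal. By (b), one of $2v$, $v$ and $-v$ is a weighting modulo $4$ as required in Proposition~\ref{criterion}. By (c), these weightings are not all exact. This proves the last assertion.

\smallskip
Let $\mathcal{E}_n$ represent the isomorphism classes of nonmaximal local orders of rank at most $n$ over primes $p\leq 16n^2$ that have a weighting modulo an even number. As $\Q_p$ has only finitely many extensions of each degree, $\mathcal{E}_n$ is finite by Lemma~\ref{field} and Theorem~\ref{finite}.

Suppose that $\OO$ avoids $\mathcal{E}_n$ and that $\delta=\min\Delta(\OO)\geq 2$. Proposition~\ref{criterion} gives $|\Pic(\OO)|\leq 2$ and weightings $\psi_\p$ modulo $2\delta$, not all exact. By Lemma~\ref{field}, only one $\PP$ lies over each $\p$. Each $R_\p$ is maximal or satisfies the hypothesis of Theorem~\ref{local}. So $\delta=2$ and all $\psi_\p$ are unramified. The kernel of the surjection $\Pic(\OO)\to\Pic(\OO_K)$ is generated by the classes $[z]$ with $z\in V_\p^\times$, and these are trivial because $\psi_\p(z)=0$. This proves (a).

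We have $\psi_\p=cv$ with $c\in\{1,2,3\}$, and $c=2$ if and only if $\PP$ is principal. This gives (b). If $A_\p\subseteq\{1,2\}$, then $1\in A_\p$, so $c\neq 3$ and $\psi_\p$ is exact. Hence (c) holds.
\end{proof}

In small degree, the class number theorem \cite[Theorem 2.6]{Re} carries over.

\begin{corollary}\label{five}
If $n\leq 5$ and $K$ has an unusual order that avoids $\mathcal{E}_n$, then $|\Pic(\OO_K)|=2$.
\end{corollary}

\begin{proof}
Otherwise the order has trivial Picard group by Theorem~\ref{main}. Then all local atoms have weight $2$, which contradicts Theorem~\ref{local}(3).
\end{proof}

The next result has no exceptions. It extends the finiteness of the reduced set of unusual conductors \cite[Proposition 3.1]{Re} to all number fields.

\begin{theorem}\label{cores}
Every number field $K$ has a finite set $\mathcal{C}$ of unusual orders with the following property. Each unusual order $\OO$ of $K$ is contained in some $\OO'\in\mathcal{C}$ such that $\Pic(\OO)\cong\Pic(\OO')$, $\min\Delta(\OO)=\min\Delta(\OO')$, and $\OO$ differs from $\OO'$ only at primes $\p$ with $A_\p\subseteq\{1,2\}$.
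\end{theorem}

\begin{proof}
Let $\psi_\p$ be the weightings of Proposition~\ref{criterion}. Define $\OO'$ by replacing $R_\p$ with $V_\p$ whenever $\psi_\p$ is exact. For these $\p$ we have $A_\p\subseteq\{1,2\}$, and the elements of $V_\p^\times$ have trivial class. So $\Pic(\OO)\cong\Pic(\OO')$, and the weights at the other primes do not change. Exact weightings impose no condition on $\delta$ in Proposition~\ref{criterion}. Hence $\min\Delta(\OO')=\min\Delta(\OO)$.

By Theorem~\ref{local}(2), $\OO'$ is maximal over every prime $p>16[K:\Q]^2$ that is unramified in $K$. Over each of the finitely many other primes, Lemma~\ref{field} and Theorem~\ref{finite} leave finitely many possibilities for $\OO'$.
\end{proof}

\section{An unusual order with trivial Picard group}\label{5}

We now show that an order can be unusual because of a {\it principal} prime $\PP$, which never happens in quadratic fields. Write $K_m=\Q(\cos(2\pi/m))$ and let $K=K_7K_9$, a field of degree nine. The prime $3$ is inert in $K_7$ and totally ramified in $K_9$. So one prime $\PP$ of $K$ lies over $3$, with ramification index $3$ and residue field $\F_{27}$.

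\smallskip
Let $Z\subseteq V$ be the completions at $3$ of $\OO_{K_7}$ and $\OO_K$. Let $t$ be a prime element of $V$, and put $s=t^2$ and $B=Z+t^2V$. Then $3B=3Z+t^5V$, and a comparison of valuations gives
\[
V/3V=\F_{27}[t]/(t^3),\qquad B/3B=\F_{27}[s]/(s^3).
\]
Let $W\subseteq B$ be the preimage of the additive group $\{\alpha+\beta s+\beta^3s^2:\alpha,\beta\in\F_{27}\}$, and put
\[
R=\Z_3+3W.
\]
Since $9W^2\subseteq 9B\subseteq 3W$, this is a local order with maximal ideal $3W$. It contains $t^8V$.

\smallskip
Let $\eta$ be the quadratic character of $\F_{27}$, and let $G$ be the group of the $13$ nonzero squares. We count $0$ as a square.

\begin{lemma}\label{hasse}
Let $\nu\in G$, $\gamma\in\F_{27}$ and $h(\xi)=\gamma+\xi+\nu/\xi$. Then $h(\xi)$ is a square for all $\xi\in G$, or $|\sum_{\xi\in G}\eta(h(\xi))|\leq 6$.
\end{lemma}

\begin{proof}
If $\gamma^2=4\nu$, then $h(\xi)=(\xi+\gamma/2)^2/\xi$ is a square. Otherwise consider
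\[
2\sum_{\xi\in G}\eta(h(\xi))=\sum_{\xi\neq 0}\eta(\xi^3+\gamma\xi^2+\nu\xi)+\sum_{\xi\neq 0}\eta(\xi^2+\gamma\xi+\nu).
\]
By Hasse's bound, the first sum on the right has absolute value at most $\lfloor 2\sqrt{27}\rfloor=10$. The second one equals $-1-\eta(\nu)=-2$.
\end{proof}

\begin{proposition}\label{odd}
All atoms of $R$ have odd valuation, and $\min\Delta(R)=2$.
\end{proposition}

\begin{proof}
The elements of $W\setminus 3B$ have valuation $0$ or $2$. So the nonunits of $R$ outside $9B$ have valuation $3$ or $5$. For the first assertion it thus suffices to show that $z\in W\cdot W$ for each nonzero $z\in B$ of even valuation. This is clear if $v(z)\geq 6$, since then $z\in W$. If $z\equiv ww'$ modulo $3B$ with $w,w'\in W$ and $v(w)=0$, then $z/w\in W$. So in the first two cases below we can compute in $B/3B$.

\medskip
CASE 1: $v(z)=2$. Here $z\equiv z_1s+z_2s^2$ with $z_1\neq 0$. This is the product of $z_1+(z_2-z_1)s+(z_2-z_1)^3s^2$ and $s+s^2$.

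\medskip
CASE 2: $v(z)=0$. Write $z\equiv z_0(1+\sigma s+\tau s^2)$ and $\nu=z_0^2$. For $\xi=\alpha^2\in G$ put $\alpha'=z_0/\alpha$ and $\xi'=\nu/\xi$. For each $X\in\F_{27}$, the elements
\[
\alpha(1+Xs+\xi X^3s^2)\quad\text{and}\quad\alpha'(1+(\sigma-X)s+\xi'(\sigma-X)^3s^2)
\]
lie in $W/3B$. Their product is $z$ if and only if
\[
(\xi-\xi')X^3-X^2+\sigma X+\xi'\sigma^3-\tau=0.
\]
This polynomial is quadratic for exactly one $\xi\in G$ and cubic for the other twelve. In both situations its discriminant is $D(\xi)=\sigma^2-\tau-\sigma^3(\xi+\xi')$. Over $\F_{27}$, a quadratic polynomial without roots has a nonsquare discriminant, while a cubic polynomial without roots has a nonzero square discriminant. If there were no root for any $\xi$, then $\eta(D(\xi))$ would take the value $-1$ once and the value $1$ twelve times. This is impossible for $\sigma=0$, where $D$ is constant. For $\sigma\neq 0$ it contradicts Lemma~\ref{hasse}, applied to $h=-D/\sigma^3$.

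\medskip
CASE 3: $v(z)=4$. Let $\pi\in V/3V$ be the $\F_{27}$-multiple of $3/t^2$ with $\pi\equiv t$ modulo $t^2$. Then $\pi^2=t^2$, and $W'=t^{-2}(W\cap t^2V)$ is the preimage in $V$ of
\[
\{\beta+a\pi+\beta^3\pi^2:\beta,a\in\F_{27}\}.
\]
As before, it suffices to write $z/t^4$ as a product of two elements of $W'$ modulo $3V$. Let $z/t^4\equiv z_0(1+\sigma\pi+\tau\pi^2)$, and define $\nu,\alpha,\alpha',\xi,\xi'$ as in Case 2. The product of $\alpha(1+X\pi+\xi\pi^2)$ and $\alpha'(1+(\sigma-X)\pi+\xi'\pi^2)$ is $z/t^4$ if and only if $X(\sigma-X)+\xi+\xi'=\tau$. The discriminant of this equation is $\sigma^2-\tau+\xi+\xi'$. By Lemma~\ref{hasse}, it is a square for some $\xi\in G$.

\medskip
So all atoms have odd valuation, and all distances of $R$ are even. A product of two nonunits with valuation $9$ has factors of valuations $3$ and $6$, and hence it lies in $27B$. Therefore $27(1+t)$ is an atom. Let $a\in R$ have valuation $5$. Then $a$ is an atom, and
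\[
a\cdot 27(1+t)=3\cdot 3\cdot 3a(1+t).
\]
The last factor has valuation $8$, so it lies in $R$ and is a product of two atoms. Hence $2\in\Delta(R)$.
\end{proof}

\begin{theorem}\label{example}
The order $\OO=\OO_K\cap R$ of $K=\Q(\cos(2\pi/7),\cos(2\pi/9))$ satisfies $|\Pic(\OO)|=|\Pic(\OO_K)|=1$ and $\min\Delta(\OO)=2$.
\end{theorem}

\begin{proof}
The completion of $\OO$ at $3$ is $R$, and $\OO$ is maximal elsewhere. If $\Pic(\OO)$ is trivial, then $\Delta(\OO)=\Delta(R)$ by the decomposition of the monoid of invertible ideals. So it remains to compute the Picard groups.

The fields $K_7$ and $K_{63}$ have class number one \cite{vL}. Since the quadratic extension $K_{63}/K$ is ramified at $\PP$, the field $K$ has class number one as well. Hence $\Pic(\OO)\cong V^\times/R^\times\OO_K^\times$. The unit $x=2\cos(2\pi/7)$ has minimal polynomial $X^3+X^2-2X-1$, which is irreducible modulo $3$. So $x$ generates the group $\F_{27}^\times/\F_3^\times$ of order $13$, and $\Pic(\OO)$ is a $3$-group. Assume that it is nontrivial. By class field theory, there is a cyclic cubic extension $M/K$, unramified outside $\PP$, such that all elements of $R^\times$ are local norms from $M$.

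\smallskip
Let $\Gamma$ be the Galois group of the maximal pro-$3$ extension of $K_7$ unramified outside $3$. Its largest elementary abelian quotient is the quotient of
\[
Z^\times/(Z^\times)^3\cong(1+3Z)/(1+9Z)\cong\F_{27}
\]
by the image of the units of $K_7$. The conjugate $2\cos(6\pi/7)$ of $x$ equals $x^3-3x$, and the unit $x^3/(x^3-3x)$ is congruent to $1+3x^{-2}$ modulo $9$. The residue of $x^{-2}$ does not lie in $\F_3$, so its three conjugates span a space of dimension at least two. By Burnside's basis theorem, $\Gamma$ is procyclic.

The Galois closure of $M/K_7$ is a $3$-extension unramified outside $3$. So $M$ is the fixed field of the unique open subgroup of index $9$ in $\Gamma$, that is, $M=K_7K_{27}$. It follows that the norms to $\Q_3$ of all elements of $R^\times$ are local norms from $K_{27}$, and thus congruent to $\pm1$ modulo $27$. Now let $\alpha\in Z$ have trace $1$ over $\Z_3$. Then $1+3\alpha\in R^\times$, and its norm is ${\rm N}_{Z/\Z_3}(1+3\alpha)^3\equiv 10\mod 27$, a contradiction.
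\end{proof}

\section{Infinitely many unusual orders}\label{6}

By Theorem~\ref{cores}, infinitely many unusual orders in one field can only arise by shrinking a fixed one at primes with exact weightings. The difficulty is to keep the Picard group unchanged, and this is a problem on primitive roots. We treat it by Hooley's method \cite{Ho}. For quadratic fields, density results of this kind are due to Roskam \cite{Ro} and Chen \cite{Ch}, and Pollack \cite{Po} used such results to produce half-factorial orders.

\smallskip
We use the extended Riemann hypothesis, as stated and proved in \cite[Theorem 1.1]{Li} (where the history of the proof is described): all zeros of a Dedekind zeta function in the strip $0<\Re s<1$ have real part $\frac12$. By \cite[Th\'eor\`eme 4]{Se}, it has the following consequence. If $E/E_0$ is a Galois extension of number fields with group $G$ and $C\subseteq G$ is closed under conjugation, then the number of primes of $E_0$ of norm at most $x$ with Frobenius in $C$ is
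\begin{equation}\label{cheb}
\frac{|C|}{|G|}\Big({\rm li}(x)+O\big(\sqrt x\,(\log|{\rm disc}(E)|+[E:\Q]\log x)\big)\Big).
\end{equation}

\begin{theorem}\label{artin}
Let $\OO$ be an order in $K$ and let $\varepsilon\in\OO^\times$. Let $\tau$ be an automorphism of $\overline{\Q}$ whose restriction to the Galois closure $L$ of $K$ has order two, and let $L_0\subseteq L$ be its fixed field. Suppose that the following conditions hold:
\begin{enumerate}
\item[(a)] $\varepsilon/\tau(\varepsilon)$ is not a root of unity.
\item[(b)] $\tau$ does not fix $\sqrt{\varepsilon\tau(\varepsilon)}$.
\item[(c)] $\tau(\zeta)\neq\zeta^{-1}$ for every root of unity $\zeta$ of odd prime order.
\end{enumerate}
Consider the prime ideals $\q$ of $L_0$ that have prime norm $p$, are inert in $L$, and for which $\varepsilon$ generates $(\OO_L/\q\OO_L)^\times/\F_p^\times$. They have a positive natural density. For all but finitely many of them, $\OO'=\OO\cap(\Z+\q\OO_L)$ has index $p$ in $\OO$ and $\min\Delta(\OO')=\min\Delta(\OO)$.
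\end{theorem}

\begin{proof}
Put $\rho=\varepsilon/\tau(\varepsilon)$, and let $\q$ be inert in $L$ and of odd prime norm $p$. The map $z\mapsto z^{1-p}$ identifies $\F_{p^2}^\times/\F_p^\times$ with the subgroup of order $p+1$ of $\F_{p^2}^\times$, and it sends $\varepsilon$ to $\rho$. For a prime $\ell$, call $\q$ {\it $\ell$-bad} if $\ell$ divides the index of $\langle\rho\rangle$ in this subgroup.

The prime $\q$ is $2$-bad if and only if $\varepsilon\tau(\varepsilon)$ is a square modulo $\q$. For odd $\ell$, let $L_\ell$ be the splitting field of $X^\ell-\rho$ over $L$. It is Galois over $L_0$ and unramified over $L$ outside $\ell$. Now $\q$ is $\ell$-bad if and only if $p\neq\ell$ and its Frobenius inverts every root of $X^\ell-\rho$. At most one element of ${\rm Gal}(L_\ell/L_0)$ does so and is nontrivial on $L$.

\smallskip
For $y\geq 2$, let $E_y$ be the compositum of $L(\sqrt{\varepsilon\tau(\varepsilon)})$ and the fields $L_\ell$ with $2<\ell\leq y$. By Chebotarev's theorem for $E_y/L_0$, the inert primes that are not $\ell$-bad for any $\ell\leq y$ have a density $\delta(y)$. By (b) and (c), the restriction of $\tau$ is an admissible Frobenius element, so $\delta(y)>0$.

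By (a), there is some $y_0\geq 2$ such that each prime $\ell>y_0$ is unramified in $L$ and $\rho$ is not an $\ell$th power in $L$. For such $\ell$, the field $E_{\ell-1}$ is unramified at $\ell$, and its degree over $L$ is prime to $\ell$. Hence $[E_\ell:E_{\ell-1}]=\ell(\ell-1)$, and
\[
\delta(\ell)\geq\Big(1-\frac1{\ell(\ell-1)}\Big)\delta(\ell-1).
\]
So $\delta(y)$ decreases to a positive limit.

\smallskip
To see that this limit is the required density, we count the $\q$ with $p\leq x$ that are $\ell$-bad for some $\ell>y\geq y_0$. We have $\log|{\rm disc}(L_\ell)|\ll[L_\ell:\Q]\log\ell$. By \eqref{cheb}, the primes $\ell\leq\sqrt x/\log^3x$ contribute
\[
\ll\sum_\ell\Big(\frac{{\rm li}(x)}{\ell^2}+\sqrt x\log x\Big)\ll\frac{{\rm li}(x)}y+\frac x{\log^2x}.
\]
Since $\ell\mid p+1$, the Brun--Titchmarsh inequality shows that the range $\sqrt x/\log^3x<\ell\leq\sqrt x\log x$ contributes $O(x\log\log x/\log^2x)$. For larger $\ell$, the order of $\rho$ modulo $\q$ is at most $T=2\sqrt x/\log x$. Then $p$ divides the nonzero integer $\prod_{j\leq T}{\rm N}_{L/\Q}(\rho^j-1)$, which has $O(T^2)$ prime factors. Letting first $x$ and then $y$ tend to infinity proves the first assertion.

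\smallskip
Now let $\q$ be as in the theorem, with $p\nmid(\OO_K:\OO)$, and put $\PP=\q\OO_L\cap K$. The residue field of $\PP$ contains the residue of $\varepsilon$, so it is $\F_{p^2}$. The order $\OO'$ arises from $\OO$ by replacing the completion $V$ at $\PP$ with $\Z_p+\PP V$, and hence it has index $p$. The kernel of $\Pic(\OO')\to\Pic(\OO)$ is the quotient of $\F_{p^2}^\times/\F_p^\times$ by the image of $\OO^\times$, which is trivial. So the old local atoms keep their weights. The atoms of $\Z_p+\PP V$ all have valuation $1$ and lie in one class, so their weights define an exact weighting. Proposition~\ref{criterion} gives $\min\Delta(\OO')=\min\Delta(\OO)$.
\end{proof}

We conclude with the quadratic case, where only real fields have unusual orders \cite[Theorem 4.14]{BGR}. Let $d\geq 2$ be squarefree, let $K=\Q(\sqrt d)$ have fundamental unit $\varepsilon$, and let $\OO_f=\Z+f\OO_K$ have fundamental unit $\varepsilon_f$. As in \cite{Re}, let $D_d$ be the set of all $f$ for which $\OO_f$ is unusual, and let $D_d'$ consist of those $f\in D_d$ that have no odd inert prime factor. We need the following facts from \cite[Proposition 3.1 and Theorems 2.6, 2.9, 3.9 and 5.4]{Re}.
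\begin{itemize}
\item If $f\in D_d$, then $|\Pic(\OO_f)|=|\Pic(\OO_K)|=2$, and $f$ is squarefree with a ramified prime factor and no split prime factor. If ${\rm N}(\varepsilon)=-1$, then the converse holds.
\item Every divisor of an element of $D_d$ that has a ramified prime factor lies in $D_d$.
\item $D_d'$ is finite, and every other element of $D_d$ is the product of an element of $D_d'$ and an odd inert prime.
\end{itemize}

\begin{theorem}\label{quadratic}
The following conditions are equivalent:
\begin{enumerate}
\item $\Q(\sqrt d)$ has infinitely many unusual orders.
\item $|\Pic(\OO_K)|=2$, ${\rm N}(\varepsilon)=-1$, and $\varepsilon\notin\OO_\ell$ for some odd prime $\ell\mid d$.
\item There is some $c_d>0$ such that $|\{f\in D_d:f\leq x\}|\sim c_d\,x/\log x$ as $x\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g\in D_d'$ and let $p$ be an odd inert prime. Then $|\Pic(\OO_{gp})|=|\Pic(\OO_g)|$ if and only if $\varepsilon_g$ generates $\F_{p^2}^\times/\F_p^\times$. This requires ${\rm N}(\varepsilon_g)=-1$, because elements of norm $1$ are squares in $\F_{p^2}$. For a ramified prime $\ell$, the group $(\OO_K/\ell\OO_K)^\times/\F_\ell^\times$ has order $\ell$. So $|\Pic(\OO_\ell)|=|\Pic(\OO_K)|$ if and only if $\varepsilon\notin\OO_\ell$, and then $\varepsilon_\ell=\varepsilon^\ell$.

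\smallskip
(1) $\Rightarrow$ (2) There are $g$ and $p$ as above with $gp\in D_d$. So ${\rm N}(\varepsilon)=-1$ and $(\OO_K^\times:\OO_g^\times)$ is odd. A ramified prime $\ell\mid g$ lies in $D_d$. Hence $\varepsilon\notin\OO_\ell$, and $\ell=(\OO_K^\times:\OO_\ell^\times)$ is odd.

\smallskip
(2) $\Rightarrow$ (3) We have $\ell\in D_d'$ and ${\rm N}(\varepsilon_\ell)=-1$. All odd prime factors of $d$ are congruent to $1$ modulo $4$. Choose an automorphism $\tau$ of $\overline{\Q}$ whose cyclotomic character is $-1$ at the prime $2$, a quadratic nonresidue at $\ell$, and $1$ at all other primes. Then $\tau$ moves $\sqrt d$ and $\sqrt{-1}$, and it inverts no root of unity of odd prime order. So Theorem~\ref{artin} applies to $\OO_g$ and $\varepsilon_g$ for each $g\in D_d'$ with ${\rm N}(\varepsilon_g)=-1$. For these $g$, the odd inert primes $p$ with $gp\in D_d$ have a density $\delta_g>0$. For the other $g\in D_d'$ there are no such primes. Thus (3) holds with $c_d=\sum_g\delta_g/g$.

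\smallskip
(3) $\Rightarrow$ (1) This is obvious.
\end{proof}

\begin{corollary}
The number of unusual real quadratic orders of discriminant at most $X$ is $\gg\sqrt X/\log X$ as $X\to\infty$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{quadratic} with $d=10$, $\varepsilon=3+\sqrt{10}$ and $\ell=5$. The order $\OO_f$ has discriminant $40f^2$.
\end{proof}

\end{document}
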